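\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{^{\intercal}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Arbitrarily many spikes]{Limiting Laws for Spiked Eigenvalues of Sample Covariance Matrices with Arbitrarily Many Spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem for individual eigenvalues of a sample covariance matrix with no separate restriction on the dimension, the number of spikes or their sizes. The entries need only uniformly integrable fourth moments, and the population spectrum enters through one explicit condition. Earlier theorems allowed $o(n^{1/3})$ spikes for Gaussian data and $o(n^{1/5})$ spikes under four moments. The new theorem applies to the $i$-th of a geometric sequence of divergent spikes as soon as $n-i\to\infty$. It also holds at every relative eigengap larger than $n^{-1/2}$ for a uniformly supercritical spike, and all the way to the critical window of the phase transition. Each of these three ranges is sharp. Joint laws, multiple spikes and eigenvectors are treated as well.
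\end{abstract}
\maketitle

\section{Introduction}

Inference in principal component analysis rests on the asymptotic normality of the leading sample eigenvalues. In fixed dimension this goes back to Anderson \cite{A63}. In high dimension it is usually proved for a spiked model \cite{J01}, in which a few population eigenvalues stand apart from a bounded bulk. Many populations, such as those with a large number of factors or a slowly decaying spectrum, admit no such division. It is therefore natural to ask what the normal approximation really requires.

\subsection{The Problem}
Let $X=(x_1,\dots,x_n)$ be a $q\times n$ matrix of independent standardized entries and let $\Gamma$ be a deterministic $p\times q$ matrix. Put
\[
S_n=\frac1n\Gamma XX\T\Gamma\T,\qquad \Sigma=\Gamma\Gamma\T,\qquad \Gamma=\sum_{j:\,\mu_j>0}\sqrt{\mu_j}\,e_ju_j\T,
\]
where the last formula is the singular value decomposition. The eigenvalues of $\Sigma$ are $\mu_1\ge\dots\ge\mu_p$, and those of $S_n$ are $\lambda_1\ge\dots\ge\lambda_p$.

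Cai, Han and Pan \cite[Theorem 2.2]{CHP} consider $K$ divergent, geometrically separated spikes above a bounded bulk. For $i\le K$ they show that $\sqrt n(\lambda_i/\theta_i^\circ-1)$ is asymptotically normal, where
\begin{equation}\label{old}
\theta_i^\circ=\mu_i\Big(1+\frac1n\sum_{j>K}\frac{\mu_j}{\mu_i-\mu_j}\Big).
\end{equation}
They require $K=o(n^{1/6})$, $q/p\to1$ and, when $p\gtrsim n$, $K^2p/(n\mu_K)\to0$. We look for the full range in which a theorem of this kind holds.

\subsection{Our contributions}
Theorems \ref{main} and \ref{joint} replace all the hypotheses on $K$, $p$, $q$ and the spectrum by a single condition on the numbers $\mu_j/(\mu_i-\mu_j)$. No bulk is singled out. The spikes may be bounded or divergent, their number may be comparable to $n$, and they may approach one another or the phase transition. In the model of \cite{CHP} we find that $K$ plays no role. The centering \eqref{old} is correct exactly when $i=o(\sqrt n)$, and a corrected centering works whenever $n-i\to\infty$ and the bulk is not too large.

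For Gaussian data and a uniformly supercritical spike, our condition is also necessary for $\lambda_i$ to be isolated on the scale of its fluctuations (Theorem \ref{converse}). Near criticality we show by examples that it cannot be relaxed, but we do not prove a converse for every population. We do not address the Tracy--Widom theorem of \cite{CHP}.

\subsection{Background and related work}
For a fixed number of spikes, the phase transition was found in \cite{BBP}, and central limit theorems of increasing generality were proved in \cite{P07,BY08,BY12,JB,ZZPZ}. Spikes near the transition are studied in \cite{BKYY,BDWW}, for bounded rank, an identity bulk and entries with all moments.

For a growing number of spikes, the strongest result we know is that of Hu, Zhang, Guo and Zhu \cite[Theorem 3]{HZGZ}. It assumes $p/n\to c>0$, a bounded bulk and geometrically separated supercritical spikes. It allows $K=o(n^{1/3})$ for Gaussian entries and $K=o(n^{1/5})$ under a finite fourth moment. For multiple spikes the ranges there are $o(n^{1/4})$ and $o(n^{1/6})$. In another direction, Jirak and Wahl \cite{JW} obtain dimension-free limit theorems, also for dependent data, by perturbation theory. They need a relative rank that is small compared with $\sqrt n$, which excludes the usual proportional regime.

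Our proof reveals the observations one at a time and replaces the unseen ones by a deterministic term. This interpolation was used by Cheng and Montanari \cite{CM} for ridge regression, where the matrices are positive definite. Following a resolvent through rank-one updates to exclude eigenvalues is the idea of the barrier method \cite{BSS,CT}. What we add is a closed system of four traces that controls the interpolation inside a spectral gap, at the optimal scale, together with a martingale representation of the eigenvalue.

\subsection{Organization of the paper}
Section \ref{s2} states the limit theorems and discusses their sharpness. Section \ref{s3} concerns eigenvectors. Section \ref{s4} contains the proofs.

\section{Asymptotics for Spiked Eigenvalues of $S_n$}\label{s2}

Limits are taken as $n\to\infty$. The dimensions, $\Gamma$, the index $i$ and the law of $X$ may all depend on $n$. We write $f\lesssim g$ for $f\le Cg$ with $C$ independent of $n$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. We set $\lambda_0=\infty$ and $\lambda_{p+1}=-\infty$.

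\begin{assu}\label{a1}
The columns of $X$ are i.i.d. The entries $x_{\nu k}$ are real and independent, with mean $0$ and variance $1$, and
$\lim_{L\to\infty}\sup_{n,\nu}\E\, x_{\nu1}^4\mathbf 1\{|x_{\nu1}|>L\}=0$. We put $\kappa_\nu=\E x_{\nu1}^4-3$.
\end{assu}

This holds when the entries share a fixed law with a finite fourth moment. For triangular arrays a mere bound on the fourth moments is not enough. Take $p=q=\Gamma=1$, and let $x_{11}^2$ equal $\sqrt n$ with probability $1/n$ and a constant otherwise. Then $\sqrt n(\lambda_1-1)$ has a centered Poisson limit.

Let $\alpha>0$ be an eigenvalue of $\Sigma$ of fixed multiplicity $d$. We call $I=\{j:\mu_j=\alpha\}=\{i,\dots,i+d-1\}$ a \emph{block}. With $b_j=\mu_j/(\alpha-\mu_j)$ and all sums over $j\notin I$, define
\begin{gather*}
\theta=\alpha\Big(1+\frac1n\sum b_j\Big),\qquad a=n-\sum b_j^2,\qquad \sigma=\frac{\alpha\sqrt a}{n},\\
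A_3=\sum b_j^2(1+b_j),\qquad A_4=\sum b_j^2(1+b_j)^2 .
\end{gather*}

\begin{assu}\label{a2}
We have $a>0$ and $\displaystyle \Delta:=\frac1a+\frac{A_3^2}{a^3}+\frac{A_4}{a^2}\to0$.
\end{assu}

To read this condition, let $\psi(t)=t\big(1+n^{-1}\sum_{j\notin I}\mu_j/(t-\mu_j)\big)$. Then $\theta=\psi(\alpha)$, $a=n\psi'(\alpha)$, $A_3=n\alpha\psi''(\alpha)/2$ and $A_4=-n\alpha^2\psi'''(\alpha)/6$. Thus $a>0$ is the usual supercriticality. The rest says that $a\to\infty$ and that the quadratic and cubic Taylor terms of $\psi$ are negligible on the scale $\alpha/\sqrt a$.

\subsection{Asymptotic behavior of the spiked sample eigenvalues}

\begin{thm}\label{main}
Let $d=1$ and let Assumptions \ref{a1} and \ref{a2} hold. If $\frac an\sum_\nu\kappa_\nu u_{i\nu}^4\to\beta$, then
\[
\frac{\lambda_i-\theta}{\sigma}\stackrel{D}{\longrightarrow}N(0,2+\beta).
\]
\end{thm}

The sequence defining $\beta$ is bounded, so the limit always exists along subsequences. Theorem \ref{main} is a special case of the next result. There the indices in a block are identified by their position in it, and $a_j,\theta_j,\sigma_j$ are the parameters of the block containing $j$.

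\begin{thm}\label{joint}
Let Assumption \ref{a1} hold, and let $I_1,\dots,I_r$ be a fixed number of distinct blocks, each satisfying Assumption \ref{a2}. Suppose that the limits
\[
\beta_{jj'll'}=\lim\frac{\sqrt{a_ja_l}}{n}\sum_\nu\kappa_\nu u_{j\nu}u_{j'\nu}u_{l\nu}u_{l'\nu}
\]
exist whenever $j,j'$ share a block and $l,l'$ share a block. Then the vectors $((\lambda_j-\theta_j)/\sigma_j)_{j\in I_t}$, $t\le r$, converge jointly in distribution to the decreasingly ordered eigenvalues of symmetric matrices $(Z_{jj'})_{j,j'\in I_t}$. The $Z_{jj'}$ are jointly Gaussian and centered, with
\begin{equation}\label{cov}
\Cov(Z_{jj'},Z_{ll'})=\mathbf 1\{j=l,\,j'=l'\}+\mathbf 1\{j=l',\,j'=l\}+\beta_{jj'll'}.
\end{equation}
Moreover, for each block, $(\lambda_{i-1}-\theta)/\sigma\to\infty$ and $(\lambda_{i+d}-\theta)/\sigma\to-\infty$ in probability.
\end{thm}

\begin{rmk}\label{gap}
Call the spike \emph{uniformly supercritical} if $a\gtrsim n$. We always have $A_3^2\le nA_4$ and $\max_j b_j^2(1+b_j)^2\le A_4\le n\max_j(1+b_j)^2$. So for such a spike Assumption \ref{a2} is equivalent to $\max_j|b_j|=o(\sqrt n)$, that is, to
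\[
\sqrt n\,\min_{j\notin I}|\mu_j/\alpha-1|\to\infty .
\]
\end{rmk}

We now specialize to geometrically separated spikes.

\begin{coro}\label{geo}
Let Assumption \ref{a1} hold and let $\mu_j\ge c\mu_{j+1}$ for $j\le K$, where $c>1$ is fixed, $\mu_K>0$ and $K$ is arbitrary. Let $i\le K$ satisfy $n-i\to\infty$ and $\sum_{j>K}\mu_j^2=o((n-i)\mu_i^2)$. If $(1-i/n)\sum_\nu\kappa_\nu u_{i\nu}^4\to\beta$, then
\[
\frac{n}{\sqrt{n-i}}\Big(\frac{\lambda_i-\theta_i^\circ}{\mu_i}+\frac in\Big)\stackrel{D}{\longrightarrow}N(0,2+\beta).
\]
\end{coro}

\begin{rmk}
For a bounded bulk and $i\le n/2$, the hypothesis on the bulk follows from $p=o(n\mu_i^2)$. This is weaker than the conditions $p=o(n\mu_i)$ and $\mu_i\to\infty$ of \cite{CHP}. In that setting the statistic of \cite{CHP} has a bias of order $i/\sqrt n$. Its centered normal limit is therefore valid if and only if $i=o(\sqrt n)$, however large $K$ is.
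\end{rmk}

\subsection{Sharpness of the spectral condition}

\begin{thm}\label{converse}
Let $X$ be Gaussian, $d=1$ and $a\gtrsim n$. Then Assumption \ref{a2} holds if and only if, for every $L>0$, the probability that $S_n$ has at least two eigenvalues in $[\theta-L\sigma,\theta+L\sigma]$ tends to zero.
\end{thm}

\begin{rmk}
None of the three terms of $\Delta$ can be allowed to be merely bounded. In each of the following Gaussian examples one term is of order one and the other two tend to zero.

(i) Fix $r\ge1$ and let $p=i=n-r+1$ and $\Sigma=\diag(R,\dots,R,1)$. As $R\to\infty$ for fixed $n$, we have $a\to r$ and $A_3,A_4\to0$. Also $n\lambda_p\to1/((XX\T)^{-1})_{pp}$, which has the $\chi^2_r$ law. So if $R=R_n$ grows fast enough, the limit law is not normal.

(ii) Let $\Sigma=\diag(\alpha,1,\dots,1)$ with $\alpha>1$ and $p/n\to\gamma\in(0,\infty)$. Assumption \ref{a2} is equivalent to $n^{1/3}(\alpha-1-\sqrt{p/n})\to\infty$. If this quantity has a finite positive limit, then $\sigma$ is of order $n^{-2/3}$ and $\theta=(1+\sqrt{p/n})^2+O(n^{-2/3})$. By interlacing and \cite{J01}, any limit of $(\lambda_1-\theta)/\sigma$ stochastically dominates an increasing affine image of the Tracy--Widom law. The left tail of that law is $\exp(-(1+o(1))|x|^3/24)$ \cite{RRV}, so the limit is not $N(0,2)$.

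(iii) Let $\Sigma=\diag(1+2/\sqrt n,\,1,\,1-2/\sqrt n)$ and $i=2$. Then $a=n/2-2$, $A_3=-n$ and $A_4\sim n^2/8$. By Theorem \ref{converse}, the isolation asserted in Theorem \ref{joint} fails.
\end{rmk}

\section{Estimating the Eigenvectors}\label{s3}

Let $\hat e_i$ be a unit eigenvector of $S_n$ for $\lambda_i$. The same argument gives its overlap with $e_i$ up to a factor $1+o_p(1)$, even when the overlap tends to zero.

\begin{thm}\label{vec}
If $d=1$ and Assumptions \ref{a1} and \ref{a2} hold, then
\[
(e_i\T\hat e_i)^2=\frac{\alpha a}{n\theta}\,(1+o_p(1)).
\]
\end{thm}

In particular, $\hat e_i$ is consistent up to sign if and only if $\alpha a/(n\theta)\to1$. This extends \cite[Theorem 4.1]{CHP}.

\section{Proofs}\label{s4}

\subsection{Outline of the proof}
The number of sample eigenvalues above a point $z$ is the number of negative eigenvalues of a matrix $M_n$. We join $M_n$ to a deterministic matrix $M_0$ in $n$ steps, each of which uses one observation. Four traces and the diagonal of a resolvent show that, apart from the $d$ directions of the block, no eigenvalue crosses zero on the way. The remaining $d\times d$ Schur complement is a martingale plus an explicit drift, and it determines the fluctuations.

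We first record some facts on quadratic forms. Below, $\epsilon_L$ denotes quantities that do not depend on $n$ and vanish as $L\to\infty$, and $\diag A$ is the vector of diagonal entries of $A$.

\begin{lem}\label{quad}
Let $x$ be a column of $X$, and let $A,A'$ be deterministic symmetric matrices.
\begin{enumerate}
\item[(i)] $\Cov(x\T Ax,x\T A'x)=2\tr AA'+\sum_\nu\kappa_\nu A_{\nu\nu}A'_{\nu\nu}$. In particular, $\E(x\T Ax-\tr A)^2\lesssim\|A\|_F^2$ and $\E(v\T x)^4\lesssim|v|^4$.
\item[(ii)] The variables $(v\T x)^4$ with $|v|\le1$ are uniformly integrable, uniformly in $n$.
\item[(iii)] $\PP(|x\T Ax-\tr A|>1/4)\le C_L\|A\|_F^4+\epsilon_L|\diag A|^2$ for every $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is a direct expansion. For (ii), write $x=x'+x''$, where $x'$ is the centered coordinatewise truncation at level $L$. Then $\E(v\T x')^8\le C_L$ and $\E(v\T x'')^4\le\epsilon_L$.

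For (iii), Burkholder's inequality gives $\|\sum\pi_l\|_{L^4}^2\lesssim\sum\|\pi_l\|_{L^4}^2$ for martingale differences $\pi_l$. Applying it twice shows that the off-diagonal part of $x\T Ax$ has fourth moment $O(\|A\|_F^4)$. In the diagonal part, split each $x_\nu^2-1$ into its centered truncation and the rest. The first sum has fourth moment at most $C_L|\diag A|^4$, and the second has variance at most $\epsilon_L|\diag A|^2$. Now use Markov's inequality.
\end{proof}

\subsection{The interpolation}
Fix a block satisfying Assumption \ref{a2} and rescale so that $\alpha=1$. Fix $s\in\mathbb R$ and put $z=\theta+s\sigma$. Constants may depend on $s$, and $n$ is large. Since $n\theta-a=\sum b_j(1+b_j)\ge0$, we have $\theta/\sigma\ge\sqrt a$, and hence $z>0$. Define
\[
\rho=1-\frac an,\quad m_k=n+a-k,\quad \ell_k=n-\rho k,\quad \phi_k=\frac{m_k}{\ell_k}\in[1,2],\quad \delta=\Delta^{1/8},\quad N=\delta\sqrt a .
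\]
Then $m_n=\ell_n=a\ge\delta^{-8}$. We shall repeatedly use
\begin{equation}\label{scales}
\delta^{-3}\le N\le\delta\sqrt{m_k},\qquad \sqrt a\le\delta^2N^2,\qquad a\le\delta N^3,\qquad \sum_{l\le k}m_l^{-1-\gamma}\lesssim m_k^{-\gamma}\quad(\gamma>0).
\end{equation}
Also $\sum_{k=1}^n(\ell_k\ell_{k-1})^{-1}=1/a$, so that $\sum_{k=1}^n a/\ell_k^2\to1$.

Let $T=\Gamma\T\Gamma$, $\cU=\operatorname{span}\{u_j:j\in I\}$ and $\cV=\operatorname{span}\{u_j:j\notin I,\ \mu_j>0\}$. Let $P$ be the orthogonal projection onto $\cU\oplus\cV$. On this space define
\[
M_k=nT^{-1}-(n-k)P-\frac1z\sum_{l\le k}Px_lx_l\T P,\qquad 0\le k\le n .
\]
Conjugation by $T^{1/2}$ shows that $\#\{j:\lambda_j>z\}$ is the number of negative eigenvalues of $M_n$.

Let $G_k$ be the inverse of the compression of $M_k$ to $\cV$, extended by zero to $\mathbb R^q$. For $j\in I$, let $v_k^j$ be the unique vector in $u_j+\cV$ with $M_kv_k^j\in\cU$. The matrix $h_{jl}(k)=(v_k^j)\T M_kv_k^l$ is the Schur complement on $\cU$. Initially $G_0=B/n$ with $B=\sum_{j\notin I}b_ju_ju_j\T$, which has $i-1$ negative eigenvalues. Also $v_0^j=u_j$ and $h(0)=0$. We put $\hat v_k^j=\sqrt{\ell_k/n}\,v_k^j$.

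To a pair $(G,m)$ we attach the matrices $F=mG$, $H=1+F$, $J=FH$ and the four numbers
\[
Y_1=m(1-z)+\tr F,\qquad Y_2=m-\tr F^2,\qquad Y_3=\tr F^2H,\qquad Y_4=\tr F^2H^2 .
\]
For $(G_k,m_k)$ we write $F_k,H_k,J_k$ and $Y_j(k)$. The predicted values are
\[
\bar Y_1(k)=-s\sqrt a\,\phi_k,\qquad \bar Y_2(k)=\frac{a^2}{n}\phi_k,\qquad \bar Y_3=\bar Y_4=0 .
\]
We have $F_0=(1+a/n)B$ and $H_0=(1+a/n)(1+B)-a/n$. Hence
\begin{equation}\label{init}
\begin{gathered}
Y_1(0)=\bar Y_1(0),\qquad Y_2(0)=\bar Y_2(0),\\
|Y_3(0)|\lesssim|A_3|+a\lesssim\delta N^3,\qquad Y_4(0)\lesssim A_4+a\lesssim\delta N^4 .
\end{gathered}
\end{equation}
Call time $k$ \emph{regular} if $G_k$ exists, $|Y_j(k)-\bar Y_j(k)|\le N^j$ for $j=1,\dots,4$, and $|\hat v_k^j|\le2$ for $j\in I$. Time $0$ is regular.

Step $k$ has two halves, $M_{k-1}\to M_{k-1}+P\to M_k$. \emph{Symbols without a time index refer to the middle matrix}, with $m=m_k$, $x=x_k$ and $\hat v=\sqrt{\ell_k/n}\,v$. The middle matrix is measurable with respect to $\cF_{k-1}=\sigma(x_1,\dots,x_{k-1})$.

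Suppose that time $k-1$ is regular. Then $\|J_{k-1}\|_F\le N^2$, so $\|F_{k-1}\|\le N+1$, and $\|F_{k-1}\|_F^2\lesssim m$. In particular $\|G_{k-1}\|=o(1)$, and $G=G_{k-1}(1+G_{k-1})^{-1}$ exists. From $F=mF_{k-1}(m+1+F_{k-1})^{-1}$ and $H=(m+1)H_{k-1}(m+1+F_{k-1})^{-1}$ we get
\begin{equation}\label{norms}
\|F\|\lesssim N,\qquad \|F\|_F^2\lesssim m,\qquad \|J\|_F\lesssim N^2,\qquad \|G^2\|_F\lesssim Nm^{-3/2}.
\end{equation}
Put $\xi(A)=(x\T Ax-\tr A)/m$ and
\[
D=z-x\T Gx=1-\frac{Y_1}{m}-\xi(F),\qquad \Omega_k=\{|\xi(F)|\le1/4,\ |\xi(J)|\le N\}.
\]
The Sherman--Morrison formula and the definition of $v_k^j$ give, when $D\ne0$,
\begin{gather}
G_{k-1}=G(1-G)^{-1},\qquad G_k=G+D^{-1}Gxx\T G,\label{upG}\\
v_{k-1}=(1-G)^{-1}v,\qquad v_k=v+D^{-1}(x\T v)Gx,\label{upv}\\
h_{jl}(k)-h_{jl}(k-1)=(v^j)\T(1-G)^{-1}v^l-D^{-1}(x\T v^j)(x\T v^l).\label{uph}
\end{gather}

Let $\cA_k\in\cF_{k-1}$ be the event that the times $0,\dots,k-1$ are regular and $\Omega_1,\dots,\Omega_{k-1}$ occur. Let $\cB_k=\cA_k\cap\Omega_k$, with $\cB_0$ the sure event, and let $\tau$ be the last $k\le n$ for which $\cB_k$ occurs. All conditional estimates below are made on $\cA_k$, where $|\hat v^j|\le3$. We write $\E_{k-1}$ and $\|\cdot\|_{L^r}$ for expectations and norms given $\cF_{k-1}$.

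We call a term \emph{negligible at scale} $\varsigma$, and write it as $\cN(\varsigma)$, if on $\cB_k$ it equals $\pi_k+r_k$, where $\pi_k$ and $r_k$ are $\cF_k$-measurable, vanish off $\cA_k$, and satisfy
\[
\E_{k-1}\pi_k=0,\qquad \|\pi_k\|_{L^2}\lesssim\varsigma N/m,\qquad \|r_k\|_{L^1}\lesssim\varsigma Nm^{-3/2}.
\]
By \eqref{scales}, any term whose $L^1$ norm on $\Omega_k$ is $O(\varsigma N^2/m^2)$ or $O(\delta\varsigma a/m^2)$ is $\cN(\varsigma)$.

\begin{lem}\label{rec}
Let $y_k=\gamma_ky_{k-1}+\cN(\varsigma)$ on $\cB_k$, where $\gamma_k$ is $\cF_{k-1}$-measurable and $|\gamma_k|\le1+Ca/m_k^2$ on $\cA_k$. Then $\max_{k\le\tau}|y_k|=O(|y_0|)+O_p(\delta\varsigma)$.
\end{lem}

\begin{proof}
Set $\gamma_k=0$ off $\cA_k$. Let $y'_0=0$ and $y'_k=\gamma_ky'_{k-1}+\pi_k$. The products $\Pi_k=\prod_{l\le k}(1+Ca/m_l^2)$ are bounded. For a large constant $C'$, the process $(y'_k/\Pi_k)^2+C'\varsigma^2N^2\sum_{k<l\le n}m_l^{-2}$ is a nonnegative supermartingale with initial value $O(\delta^2\varsigma^2)$. Hence $\max_k|y_k'|=O_p(\delta\varsigma)$. Finally, $|y_k-y_k'|\lesssim|y_0|+\sum_l|r_l|$ for $k\le\tau$, and $\E\sum_l|r_l|\lesssim\delta\varsigma$.
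\end{proof}

\subsection{Evolution of the traces}

\begin{lem}\label{traces}
On $\cA_k$ we have $|Y_j-Y_j(k-1)|\lesssim N^{j-1}$ for $j=1,\dots,4$, and on $\cB_k$ we have $|1-D|\le1/2$. Moreover,
\[
\max_{k\le\tau}|Y_j(k)-\bar Y_j(k)|=O_p(\delta N^j),\qquad j=1,\dots,4 .
\]
\end{lem}

\begin{proof}
\emph{The first half-step.} By \eqref{upG}, $F_{k-1}=F+J(m-F)^{-1}$. These matrices commute, and $|\tr AFJ|\lesssim\|A\|\sqrt m\,N^2$ for any $A$. So for a fixed polynomial $g$ of degree $j$, Taylor's formula and \eqref{norms} give
\[
\tr g(F_{k-1})-\tr g(F)=m^{-1}\tr g'(F)J+O(N^{j+1}m^{-3/2}).
\]
Let $t_j=\tr F^2H^j$, so that $t_1=Y_3$ and $t_2=Y_4$, and let $\bar\zeta=(Y_2-Y_1)/m$. Then
\begin{equation}\label{half1}
\begin{aligned}
Y_1(k-1)-Y_1&=1-\bar\zeta+O(N^2m^{-3/2}),\\
Y_2(k-1)-Y_2&=1-2t_1/m+O(N^3m^{-3/2}),\\
Y_3(k-1)-Y_3&=(3t_2-t_1)/m+O(N^4m^{-3/2}),\\
Y_4(k-1)-Y_4&=(4t_3-2t_2)/m+O(N^5m^{-3/2}).
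\end{aligned}
\end{equation}
By \eqref{norms}, $|t_1|\lesssim\sqrt m\,N^2$, $t_2\lesssim N^4$ and $|t_3|\lesssim N^5$. This proves the first claim for $j\ge2$. Solving the first line for $Y_1$ then proves it for $j=1$. By regularity,
\[
|Y_1|\lesssim\sqrt a,\qquad |Y_2|\lesssim a,\qquad |\bar\zeta|\lesssim a/m\le1,\qquad |t_j|\lesssim N^{j+2}\quad(j=1,2,3).
\]
In particular $|1-D|\le1/2$ on $\cB_k$.

\emph{The second half-step.} On $\cB_k$ we have $F_k=F+yy\T$ with $y=Fx/\sqrt{mD}$. Put $\zeta=1-|y|^2$ and $w_j=y\T H^jy$. Expanding $\tr(H+yy\T)^j$ for $j\le4$ gives the exact identities
\begin{equation}\label{half2}
\begin{aligned}
Y_1(k)-Y_1&=1-\zeta,\\
Y_2(k)-Y_2&=1-2w_1-\zeta^2,\\
Y_3(k)-Y_3&=3w_2-w_1-3\zeta w_1+(1-\zeta)\zeta^2,\\
Y_4(k)-Y_4&=4w_3-2w_2-4\zeta w_2+2w_1^2-2\zeta(1-2\zeta)w_1+(1-\zeta)^2\zeta^2 .
\end{aligned}
\end{equation}
Here $D\zeta=\bar\zeta-\xi(J)$ and $Dw_j=t_j/m+\xi(F^2H^j)$. Since $F^2H^j=JFH^{j-1}$, Lemma \ref{quad}(i) yields
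\begin{equation}\label{L2}
\|1-D\|_{L^2}\lesssim m^{-1/2},\qquad \|\xi(J)\|_{L^2}\lesssim \frac{N^2}{m},\qquad \|Dw_j\|_{L^2}\lesssim \frac{N^{j+2}}{m}\quad(j=1,2,3).
\end{equation}
On $\cB_k$,
\begin{equation}\label{invD}
D^{-1}=1+O(|1-D|)=1+Y_1/m+\xi(F)+O((1-D)^2).
\end{equation}
We combine \eqref{scales}, \eqref{L2}, \eqref{invD} and the Cauchy--Schwarz inequality to obtain the following five estimates.
\begin{enumerate}
\item[(a)] $w_j=t_j/m+\cN(N^{j+1})$. The centered term is $\xi(F^2H^j)$, and the rest is $O(|Dw_j||1-D|)$.
\item[(b)] $\zeta w_j=\bar\zeta t_j/m+\cN(N^{j+2})$. This follows in the same way, since the extra term $\xi(J)w_j/D$ has $L^1$ norm $O(N^{j+4}/m^2)$.
\item[(c)] $\zeta=\bar\zeta+\bar\zeta Y_1/m+\cN(N)$. The centered term is $\bar\zeta\xi(F)-\xi(J)$, of $L^2$ norm $O(N^2/m)$. The rest is $O(|\bar\zeta|(1-D)^2+|\xi(J)||1-D|)$.
\item[(d)] $\zeta^2=\bar\zeta^2+\cN(N^2)$. The centered term is $-2\bar\zeta\xi(J)$. The rest is $O(\xi(J)^2+\bar\zeta^2|1-D|)$, of $L^1$ norm $O((N^4+a^{3/2})/m^2)$.
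\item[(e)] For $j=2,3,4$ we have $|\zeta|^j\lesssim\bar\zeta^2+N^{j-2}\xi(J)^2$ on $\Omega_k$. As $a\le\delta N^3$, the terms $\zeta^2$ and $\zeta^3$ are $\cN(N^3)$, and $\zeta^4$ is $\cN(N^4)$. The terms $w_1^2$ and $\zeta^2|w_1|\le\zeta^4+w_1^2$ are $\cN(N^4)$, and so is $\zeta w_1$ by (b).
\end{enumerate}
Subtracting \eqref{half1} from \eqref{half2} now gives
\begin{align*}
Y_1(k)-Y_1(k-1)&=-\bar\zeta Y_1/m+\cN(N),\\
Y_2(k)-Y_2(k-1)&=-\bar\zeta^2+\cN(N^2),\\
Y_j(k)-Y_j(k-1)&=-j\bar\zeta Y_j/m+\cN(N^j),\qquad j=3,4 .
\end{align*}

\emph{Conclusion.} By the first claim we may replace $Y_j$ on the right by $Y_j(k-1)$. We have $m\bar\zeta=Y_2(k-1)+O(\sqrt a)=\bar Y_2(k-1)+O(N^2)$. Hence the first two drifts are, up to negligible terms, $-\bar Y_2(k-1)Y_1(k-1)/m^2$ and $-Y_2(k-1)^2/m^2$. Since $\ell_k-\rho m_k=a^2/n$,
\[
\phi_k-\phi_{k-1}=-\frac{a^2}{n\ell_k\ell_{k-1}}=-\frac{\bar Y_2(k-1)}{m^2}\,\phi_{k-1}+O(m^{-2}).
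\]
So $\bar Y_1$ and $\bar Y_2$ obey the same two recursions. Each difference $Y_j-\bar Y_j$ therefore satisfies the hypothesis of Lemma \ref{rec} with $\varsigma=N^j$, and \eqref{init} finishes the proof.
\end{proof}

\subsection{Evolution of the vectors}
Let primes refer to a second run of the construction with the same data $X$. It is either identical to the first or belongs to a different block.

\begin{lem}\label{overlap}
Let $v_k$ and $v_k'$ start at $u_j$ and $u_l$. Then $\max_{k\le\tau\wedge\tau'}|\hat v_k\T\hat v_k'-u_j\T u_l|=O_p(\delta+\delta')$.
\end{lem}

\begin{proof}
By \eqref{upv},
\begin{align*}
v_k\T v_k'-v_{k-1}\T v_{k-1}'={}&\Big[\frac{(x\T v)(x\T Gv')}{D}-v\T Gv'\Big]+\Big[\frac{(x\T v')(x\T G'v)}{D'}-v\T G'v'\Big]\\
&+\frac{(x\T v)(x\T v')\,x\T GG'x}{DD'}+O\big(|v||v'|(\|G\|^2+\|G'\|^2)\big).
\end{align*}
Measure all terms in units of $|v||v'|$. The first bracket is a centered term of $L^2$ norm $O(N/m)$ plus a term of $L^1$ norm $O(Nm^{-3/2})$, and similarly for the second. The last term is negligible.

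For the third term use $|\tr GG'|\lesssim1/m+1/m'$ and $\|GG'\|_F\le\|G^2\|_F+\|G'^2\|_F$. By \eqref{norms} and \eqref{L2}, it differs from $(x\T v)(x\T v')\tr GG'$ by $O(Nm^{-3/2}+N'm'^{-3/2})$ in $L^1$. After centering, and since $\|G\|\lesssim m^{-1/2}$, it equals $v_{k-1}\T v_{k-1}'\tr GG'$ up to negligible terms.

Next, $\tr G^2=(m-Y_2)/m^2=\rho/\ell_k+O(N^2/m^2)$. Thus $\sqrt{\ell_k/\ell_{k-1}}=1-\frac12\tr G^2+O(N^2/m^2)$. On $\cB_k\cap\cB_k'$ we conclude that
\[
\hat v_k\T\hat v_k'=\Big(1-\tfrac12\|G-G'\|_F^2\Big)\hat v_{k-1}\T\hat v_{k-1}'+\cN(1)+\cN'(1),
\]
where the error bounds of the two runs are added. The proof of Lemma \ref{rec} applies with $\delta+\delta'$ in place of $\delta$. For identical runs the coefficient is $1$. For different blocks it lies in $[0,1]$, and $u_j\T u_l=0$. In both cases we may take $y_k=\hat v_k\T\hat v_k'-u_j\T u_l$.
\end{proof}

Let $|v|_4=(\sum_\nu v_\nu^4)^{1/4}$.

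\begin{lem}\label{deloc}
Uniformly in $k$,
\[
\E\,\mathbf 1_{\cA_k}|\diag G|^2\lesssim\frac1n+\frac{N}{m_k^{3/2}},\qquad \E\,\mathbf 1_{\cA_k}\big|\hat v^j-\sqrt{\ell_k/n}\,u_j\big|_4\lesssim\sqrt\delta .
\]
\end{lem}

\begin{proof}
Both bounds come from
\begin{equation}\label{l4}
\E_{k-1}|Gx|_4^4\lesssim\sum_\nu\big((G^2)_{\nu\nu}\big)^2\le\|G^2\|_F^2\lesssim N^2m^{-3}.
\end{equation}
By \eqref{upG},
\[
G_k-G_{k-1}=(Gxx\T G-G^2)+(D^{-1}-1)Gxx\T G-G^3(1-G)^{-1}.
\]
The diagonal of the first term is centered, with second moment $O(N^2m^{-3})$. The diagonals of the other two have $L^1$ norm $O(Nm^{-2})$ on $\Omega_k$. Summing gives $\E\mathbf 1_{\cB_k}|\diag(G_k-G_0)|\lesssim N/m_k$. As $\cA_k\subset\cB_{k-1}$ and $\|G-G_{k-1}\|_F\lesssim Nm^{-3/2}$, also $\E\mathbf 1_{\cA_k}|\diag(G-G_0)|\lesssim N/m_k$. The first bound follows, because $\|G_0\|_F^2\le1/n$ and $\|G-G_0\|_F\lesssim m^{-1/2}$ on $\cA_k$.

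Similarly, by \eqref{upv},
\[
v_k-v_{k-1}=\big((x\T v)Gx-Gv\big)+(D^{-1}-1)(x\T v)Gx-G^2(1-G)^{-1}v .
\]
We have $|v|^2\lesssim n/m$, so \eqref{l4} gives $\E_{k-1}|(x\T v)Gx|_4^2\lesssim nNm^{-5/2}$. The last two terms therefore have expected $|\cdot|_4$ norm $O(\sqrt{nN}\,m^{-7/4})$ on $\Omega_k$. The norm $|\cdot|_4$ is $2$-smooth, so $\E|\sum\pi_l|_4^2\le3\sum\E|\pi_l|_4^2$ for martingale differences in any dimension \cite{Pi}. Hence
\[
\E\mathbf 1_{\cB_k}|v_k-v_0|_4\lesssim\sqrt{nN}\,m_k^{-3/4}\le\sqrt{\delta n/m_k}.
\]
Since $|v-v_{k-1}|\lesssim\delta|v|$, the second bound follows.
\end{proof}

\begin{lem}\label{nocross}
We have $\PP(\tau=n)\to1$. On $\{\tau=n\}$, the compression of $M_n$ to $\cV$ is invertible and has exactly $i-1$ negative eigenvalues.
\end{lem}

\begin{proof}
Note that $\xi(F)=x\T Gx-\tr G$. Chebyshev's inequality for $\xi(J)$, Lemma \ref{quad}(iii) and Lemma \ref{deloc} give
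\[
\sum_k\PP(\cA_k\setminus\Omega_k)\lesssim\sum_k\Big(\frac{N^2+C_L}{m_k^2}+\epsilon_L\Big(\frac1n+\frac N{m_k^{3/2}}\Big)\Big)\lesssim\delta^2+\frac{C_L}{a}+\epsilon_L .
\]
Since $L$ is arbitrary, the left side tends to zero. If none of these events occurs and $\tau<n$, then time $\tau$ is not regular. By Lemmas \ref{traces} and \ref{overlap}, this has probability $o(1)$.

Now perform each half-step along a line segment, with parameter $t\in[0,1]$. The determinant of the compression is multiplied by $\det(1+tG_{k-1})$ in the first half and by $1-t+tD/z$ in the second. Both factors are positive on $\cB_k$. Thus the inertia never changes.
\end{proof}

\subsection{The Schur complement}
For $j,l\in I$ put $\chi_k=(x\T\hat v^j)(x\T\hat v^l)$ and $\bar\chi_k=\E_{k-1}\chi_k=(\hat v^j)\T\hat v^l$. Define the symmetric $d\times d$ matrix $Z_n(s)$ by
\[
Z_n(s)_{jl}=\sum_{k=1}^n\mathbf 1_{\cA_k}\frac{\sqrt a}{\ell_k}(\chi_k-\bar\chi_k).
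\]
Since $|\hat v^j|\le3$, we have $\limsup_n\E\|Z_n(s)\|^2\le C$ with $C$ \emph{independent of $s$}. Below, $\mathrm{Id}$ is the $d\times d$ identity matrix.

\begin{lem}\label{schur}
For each fixed $s$, $\sigma h(n)=s\,\mathrm{Id}-Z_n(s)+o_p(1)$. Under the hypotheses of Theorem \ref{joint}, the matrices $Z_n(0)$ of the blocks converge jointly in distribution to the Gaussian matrices of \eqref{cov}.
\end{lem}

\begin{proof}
Recall that $\sigma=\sqrt a/n$. By regularity and Lemma \ref{traces}, $Y_1/m=-s\sqrt a/\ell_k+O(N/m)$. So \eqref{uph} and \eqref{invD} show that, on $\cB_k$, the increment of $\sigma h_{jl}$ is
\begin{equation}\label{dh}
\frac{\sqrt a}{\ell_k}\Big[\bar\chi_k-\chi_k+\frac{s\sqrt a}{\ell_k}\chi_k-\chi_k\xi(F)+O\Big((1+|\chi_k|)\frac Nm+|\chi_k|(1-D)^2\Big)\Big].
\end{equation}
We sum over $k$ on $\{\tau=n\}$. The first two terms give $-Z_n(s)_{jl}$. The term containing $N/m$ gives $O_p(\delta)$. In the third term, replacing $\chi_k$ by $\bar\chi_k$ costs a martingale of variance $O(1/a)$. By Lemma \ref{overlap} and $\sum a/\ell_k^2\to1$, that term then gives $s\mathbf 1\{j=l\}+o_p(1)$.

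For the two remaining terms write $\chi_k=\chi'+\chi''$ with $\chi'=\chi_k\mathbf 1\{|\chi_k|\le L\}$. By Lemma \ref{quad}(ii), $\|\chi''\|_{L^2}\le\epsilon_L$. On $\Omega_k$ we have $|\chi_k|(1-D)^2\le L(1-D)^2+|\chi''||1-D|$, which has $L^1$ norm $O(L/m+\epsilon_Lm^{-1/2})$. Also
\[
\chi_k\xi(F)=\E_{k-1}[\chi_k\xi(F)]+(1-\E_{k-1})[\chi'\xi(F)]+(1-\E_{k-1})[\chi''\xi(F)].
\]
The first term is $O(\|G\|)=O(N/m)$ by Lemma \ref{quad}(i). The second is centered with $L^2$ norm $O(Lm^{-1/2})$. The third has $L^1$ norm $O(\epsilon_Lm^{-1/2})$. With the weights $\sqrt a/\ell_k$, all these terms sum to a variable of expected absolute value $O(\delta+La^{-1/2}+\epsilon_L)$. Letting $n\to\infty$ and then $L\to\infty$ proves the first claim.

For the second claim we use the martingale central limit theorem \cite[Corollary 3.1]{HH} and the Cram\'er--Wold device. The Lindeberg condition follows from Lemma \ref{quad}(ii) and $\sqrt a/\ell_k\le a^{-1/2}$. Take indices $j,j'$ from one run and $l,l'$ from a second, possibly identical, run. By Lemma \ref{quad}(i), on $\{\tau=\tau'=n\}$ the sum of the conditional covariances is
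\[
\sum_k\frac{\sqrt{aa'}}{\ell_k\ell_k'}\Big[\langle\hat v^j,\hat v^l\rangle\langle\hat v^{j'},\hat v^{l'}\rangle+\langle\hat v^j,\hat v^{l'}\rangle\langle\hat v^{j'},\hat v^l\rangle+\sum_\nu\kappa_\nu\hat v^j_\nu\hat v^{j'}_\nu\hat v^l_\nu\hat v^{l'}_\nu\Big].
\]
The weights sum to at most $1+o(1)$, and to $1+o(1)$ for identical runs. By Lemma \ref{overlap}, the first two terms give the indicators in \eqref{cov}. By H\"older's inequality and Lemma \ref{deloc}, the inner sum may be replaced by $\ell_k\ell_k'n^{-2}\sum_\nu\kappa_\nu u_{j\nu}u_{j'\nu}u_{l\nu}u_{l'\nu}$, with a total error $o_p(1)$. This gives $\beta_{jj'll'}$.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{joint} and \ref{vec}}
Let $T'=T-\sum_{j\in I}u_ju_j\T$ and $R(z)=(z-X\T T'X/n)^{-1}$. Let $W$ be the $n\times d$ matrix with columns $X\T u_j$, $j\in I$. By Lemma \ref{nocross}, for each fixed $s$, with probability tending to one $X\T T'X/n$ has exactly $i-1$ eigenvalues above $\theta+s\sigma$ and none equal to it. Taking $s=\pm L$ with $L$ arbitrary, we obtain
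\begin{equation}\label{iso}
\sigma\|R(\theta)\|=o_p(1).
\end{equation}
By Woodbury's identity, $\sigma h(n)$ equals
\[
\mathfrak h(s)=\sigma\big(n\,\mathrm{Id}-W\T R(\theta+s\sigma)W\big).
\]
Inertia is additive over Schur complements. So with probability tending to one,
\begin{equation}\label{count}
\#\{j:\lambda_j>\theta+s\sigma\}=i-1+\#\{\text{negative eigenvalues of }\mathfrak h(s)\}.
\end{equation}
This already proves the last assertion of Theorem \ref{joint}.

Put $Q=\sigma^2W\T R(\theta)^2W$. The resolvent identity and \eqref{iso} give, for each fixed $s$,
\[
\mathfrak h(s)-\mathfrak h(0)=s\sigma^2W\T R(\theta)R(\theta+s\sigma)W=sQ+o_p(\|Q\|).
\]
Taking $s=1$ and using Lemma \ref{schur} shows that $\|Q\|=O_p(1)$. Hence
\[
s(Q-\mathrm{Id})=Z_n(0)-Z_n(s)+o_p(1).
\]
The bound on $\limsup_n\E\|Z_n(s)\|^2$ does not depend on $s$, and $s$ can be taken arbitrarily large. Therefore $Q\to\mathrm{Id}$ in probability, and $\mathfrak h(s)=s\,\mathrm{Id}-Z_n(0)+o_p(1)$ for each $s$.

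Apply \eqref{count} on a fine finite grid of values of $s$. As $Z_n(0)$ is tight, $(\lambda_{i+t-1}-\theta)/\sigma$ differs by $o_p(1)$ from the $t$-th largest eigenvalue of $Z_n(0)$, for $1\le t\le d$. Lemma \ref{schur} now gives Theorems \ref{joint} and \ref{main}.

For Theorem \ref{vec}, let $d=1$. We have shown that $\lambda_i-\theta=O_p(\sigma)$. So $\lambda_i/\theta\to1$ in probability, and $R(\lambda_i)$ exists with probability tending to one. Since $X\T TX=X\T T'X+WW\T$, a unit eigenvector of $X\T TX/n$ for $\lambda_i$ is $f=R(\lambda_i)W/|R(\lambda_i)W|$, and $W\T R(\lambda_i)W=n$. Then $\hat e_i=\pm\Gamma Xf/\sqrt{n\lambda_i}$. By \eqref{iso},
\[
(e_i\T\hat e_i)^2=\frac{(W\T f)^2}{n\lambda_i}=\frac{n}{\lambda_i|R(\lambda_i)W|^2}=\frac{n\sigma^2}{\theta Q}(1+o_p(1))=\frac{a}{n\theta}(1+o_p(1)).\qed
\]

\subsection{Proof of Corollary \ref{geo}}
For $j<i$ we have $|1+b_j|\le(c^{i-j}-1)^{-1}$. For $i<j\le K$ we have $0\le b_j\le(c^{j-i}-1)^{-1}$. For $j>K$ we have $0\le b_j\lesssim\mu_j/\mu_i\le1$. It follows that
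\[
a=(n-i)(1+o(1)),\qquad |A_3|+A_4=o(n-i),\qquad \theta=\theta_i^\circ-\mu_i\,\frac{i+O(1)}{n}.
\]
So Assumption \ref{a2} holds, and Theorem \ref{main} applies.\qed

\subsection{Proof of Theorem \ref{converse}}
One direction is the last assertion of Theorem \ref{joint}. For the other, let $\alpha=1$ and suppose that Assumption \ref{a2} fails. By Remark \ref{gap}, along a subsequence there are indices $j_0$ with $|b_{j_0}|\ge c_0\sqrt n$ for some fixed $c_0>0$. We work along this subsequence.

For $0<\eta<c_0$, the set $E=\{j:|b_j|\ge\eta\sqrt n\}$ has at most $\eta^{-2}$ elements. Define $\Sigma^\eta$ by keeping the eigenvectors of $\Sigma$, replacing $\mu_{j_0}$ by $1$, and replacing every other $\mu_j$ with $j\in E$ by the value for which $b_j=\eta\sqrt n$. Now $1$ is a double eigenvalue, and its parameters satisfy
\[
a\le a^\eta\le n,\qquad \limsup_n\Delta^\eta\lesssim\eta^2,\qquad |\theta^\eta-\theta|\le\frac{2}{\eta\sqrt n}.
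\]
Choose $L_0$ so that the limiting $2\times2$ matrix of Theorem \ref{joint} has norm less than $L_0$ with probability more than $1/2$. Let $\mathcal E$ be the event that at least two sample eigenvalues lie within $L_0\sigma^\eta$ of $\theta^\eta$, and let $\PP^\eta$ be the law of the data under $\Sigma^\eta$. For some $\eta>0$ we have $\PP^\eta(\mathcal E)\ge1/2$ for infinitely many $n$. Otherwise, letting $\eta$ tend to zero slowly would give a sequence of populations contradicting Theorem \ref{joint}.

Fix this $\eta$. In the population eigenbasis, $\PP^\eta$ and $\PP$ differ in the variances of at most $n\eta^{-2}$ independent Gaussian coordinates. Each variance is multiplied by $1+\varepsilon$ with $\varepsilon=O(\eta^{-1}n^{-1/2})$, which contributes a factor $(1-\varepsilon^2)^{-1/2}$ to $\E(d\PP^\eta/d\PP)^2$. This second moment is thus bounded by a constant $C_\eta$. The Cauchy--Schwarz inequality gives $\PP(\mathcal E)\ge1/(4C_\eta)$ for infinitely many $n$. Since $\sigma$ and $\sigma^\eta$ are both of order $n^{-1/2}$, on $\mathcal E$ two eigenvalues lie in $[\theta-L\sigma,\theta+L\sigma]$ for a fixed $L$.\qed

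\end{document}
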